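\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\rv}{\mathbf r}
\newcommand{\lv}{\mathbf l}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quasilinear relaxation shock profiles by Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M\'etivier, Texier and Zumbrun on
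existence, uniqueness, decay and Chapman--Enskog approximation of weak shock
profiles for quasilinear relaxation systems whose profile equation may be
degenerate. Their proof rests on a parameter-dependent Nash--Moser scheme.
Here the conservation laws are solved exactly, and the remaining equations are
written as a perturbed Burgers equation coupled to a symmetric positive system,
to which Picard iteration applies. An example shows that the bound on the
amplitude must depend on the number of derivatives estimated.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns traveling waves $U(x,t)=\bar U(x-st)$,
$\bar U(\pm\infty)=U_\pm$, of the relaxation system
\begin{equation}\label{system}
U_t+A(U)U_x=Q(U),\qquad
U=\begin{pmatrix}u\\ v\end{pmatrix},\quad
A=\begin{pmatrix}A_{11}&A_{12}\\ A_{21}&A_{22}\end{pmatrix},\quad
Q=\begin{pmatrix}0\\ q\end{pmatrix}.
\end{equation}
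Here $u\in\RR^n$ and $v\in\RR^r$. The first $n$ equations are conservation laws,
$(A_{11},A_{12})=df$, and $q$ drives $v$ toward an equilibrium value $v_*(u)$.
One asks whether each weak shock of the equilibrium system has such a profile,
and how well the profile is described by the Chapman--Enskog expansion.

When $A-sI$ is invertible, the profile solves a regular ODE, and the problem was
settled in \cite{YZ,MaZ}. Invertibility cannot be expected of systems with many
characteristic speeds, such as moment closures. A special degenerate case was
treated in \cite{DY}. For constant $A$, the degenerate problem was solved by
contraction in \cite{MZ} and by center manifold reduction in \cite{PZ}.
The general quasilinear theorem is due to M\'etivier, Texier and Zumbrun
\cite{MTZ}; see also \cite[Section 5]{TZ}. Their proof combines Kawashima-type
energy estimates, an estimate for the linearized viscous profile equation,
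a vanishing viscosity argument, and a Nash--Moser theorem allowing losses both
of derivatives and of powers of the amplitude $\eps$. We know of no earlier
proof of the quasilinear theorem without Nash--Moser iteration.

Our purpose is to give a proof that needs none of these four ingredients.
The hypotheses are in Sections \ref{model} and \ref{CE}, and the theorem is
stated in Section \ref{results}. The main point is that, on a level set of $f$
and after rescaling, the profile equation is equivalent to
\[
Y'+a_0Z+a_1Z'=1-Y^2+\eps F,\qquad \eps GZ'+BZ=\eps H.
\]
Here $Y$ is scalar, $B$ is constant with positive symmetric part, the other
coefficients are functions of $(Y,Z)$, and $G$ is symmetric.
Since \emph{$Y'$ does not occur in the second equation}, the system with frozen
coefficients is triangular. The second equation is solved by an energy estimate,
whatever the rank of $G$, and the first by a quadrature. The solution is as
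smooth as the coefficients, so the loss of derivatives described in
\cite[Remark 7.4]{MTZ} does not arise. A single contraction estimate then gives
existence, uniqueness, and the error bounds of all orders.

Several ideas are borrowed. Splitting a weak kinetic shock into a Burgers mode
and a damped remainder goes back to Caflisch and Nicolaenko \cite{CN}.
The closest antecedent of our normal form is that of Pogan and Zumbrun \cite{PZ}
for constant $A$. They use the same subspace $\cZ$ as we do, obtain a degenerate
symmetric equation on it, and observe that genuine coupling is needed only at
speed zero. What we add is a state-dependent elimination that preserves this
structure when $A$ varies. The energy estimate is that of Friedrichs \cite{F}.
Iteration that is bounded in one norm and contracts in a weaker one is Kato's
method for quasilinear systems \cite{K1}; see \cite{K2} for coercive stationary
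problems treated without Nash--Moser iteration.

Our statement differs from the printed one in one quantifier.
In \cite[Theorem 4.1]{MTZ}, a single condition $\eps\le\eps_0$ is followed by
bounds on derivatives of every order $k$. Read literally, this is false:
Appendix \ref{example} gives a $3\times3$ system satisfying all the hypotheses,
with arbitrarily weak shocks that have no $C^\infty$ profile.
We prove the bounds of order $k$ for $\eps\le\eps_k$. This is also the reading
supported by the Nash--Moser argument, which fixes a Sobolev index before taking
$\eps$ small. Nothing else is weakened, and uniqueness is obtained in a larger
class.

\section{Model, assumptions, and coordinates}\label{model}

As in \cite{MTZ}, we take $s=0$ and use $v-v_*(u)$ in place of $v$, which
preserves the form of \eqref{system} and the assumptions below.
The equation to be solved is then
\begin{equation}\label{ode}
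A(U)U'=Q(U),
\end{equation}
where $f,A,Q$ are smooth on a neighborhood $\cU$ of a base state $U_0=(u_0,0)$,
$q(u,0)\equiv0$, and $q_v:=\D_vq$ is invertible at the equilibria $(u,0)$.
We write $f_*(u):=f(u,0)$ and $\Re M:=\frac12(M+M^T)$.

\begin{ass}[Symmetric dissipativity]\label{SD}
There is a smooth symmetric positive definite $S(U)$ with $SA$ symmetric.
At equilibria, $\Re(S\,dQ)$ is nonpositive and has kernel of dimension $n$.
\end{ass}

\begin{ass}[Genuine coupling]\label{GC}
At equilibria, $\ker dQ$ contains no eigenvector of $A$.
\end{ass}

\begin{ass}[Genuine nonlinearity]\label{GNL}
Near $u_0$, $df_*$ has a simple eigenvalue $\alpha(u)$ with $\alpha(u_0)=0$.
Its right and left eigenvectors $\rv,\lv$ at $u_0$, normalized by $\lv\rv=1$,
satisfy $\nabla\alpha\cdot\rv=\lv\,d^2f_*(\rv,\rv)<0$.
\end{ass}

With all matrices evaluated at $U_0$, put
\[
\beta:=-\lv A_{12}q_v^{-1},\qquad \cZ:=\ker(\lv A_{12})\subset\RR^r,
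\]
and let $\Pi$ be the orthogonal projection onto $\cZ$.

\begin{lem}\label{algebra}
At $U_0$ the following hold.
\begin{itemize}
\item[(i)] $S$ is block diagonal and $\Re(S_{22}q_v)<0$.
\item[(ii)] $\beta A_{21}\rv>0$. In particular, $\cZ$ is a hyperplane.
\item[(iii)] The map
$U\mapsto(m,y,z):=(f(U),\lv u,\Pi v)\in\RR^n\times\RR\times\cZ$
has a smooth local inverse $\Psi$. At the base point, $\Psi_y=(\rv,0)$, and the
$v$-component of $\Psi_z\zeta$ is $\zeta$ for every $\zeta\in\cZ$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The form $u\cdot S_{12}q_vv+v\cdot S_{22}q_vv$ is nonpositive and affine in
$u$. Hence $S_{12}=0$, and the condition on the kernel gives definiteness.

(ii) Symmetry of $SA$ now says that $S_{11}A_{11}$ is symmetric and
$(S_{11}A_{12})^T=S_{22}A_{21}$. So $\lv$ is a positive multiple of
$\rv^TS_{11}$. The vector $\xi:=q_v^{-1}A_{21}\rv$ is nonzero, since otherwise
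$A(\rv,0)=0$, against Assumption \ref{GC}. Therefore
$\beta A_{21}\rv=-\lv A_{12}\xi$ is a positive multiple of
$-\xi\cdot S_{22}q_v\xi>0$.

(iii) The differential sends $(\dot u,\dot v)$ to
$(A_{11}\dot u+A_{12}\dot v,\lv\dot u,\Pi\dot v)$. If the first entry vanishes,
applying $\lv$ shows that $\dot v\in\cZ$, so the third entry is $\dot v$.
If all three vanish, then $\dot v=0$, $A_{11}\dot u=0$ and $\lv\dot u=0$, so
$\dot u=0$. Thus the differential is invertible, and the same computation
identifies $\Psi_y$ and the $v$-component of $\Psi_z$.
\end{proof}

Let $\cU_*$ be a small ball about $u_0$, and let $\cS_+$ be the set of pairs
$(u_-,u_+)$ in $\cU_*$ with $f_*(u_-)=f_*(u_+)$ and $\lv(u_+-u_-)>0$.
We put $U_\pm=(u_\pm,0)$ and $\eps=|u_+-u_-|$, and we always take $\eps$ small.
Constants never depend on the pair.

These pairs are Lax shocks, by the usual computation. At the midpoint $u_c$ we
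have $df_*(u_c)(u_+-u_-)=O(\eps^3)$. The eigenvalues other than $\alpha$ stay
away from zero, so $u_+-u_-$ has direction close to that of $\rv$, and
$\alpha(u_c)=O(\eps^2)$. Hence
$\alpha(u_\pm)=\pm\frac12\nabla\alpha(u_c)\cdot(u_+-u_-)+O(\eps^2)$, and
\begin{equation}\label{lax}
\alpha(u_-)>0>\alpha(u_+),\qquad C^{-1}\eps\le\lv(u_+-u_-)\le C\eps.
\end{equation}

\section{Chapman--Enskog approximants}\label{CE}

A function with limits $U_\pm$ solves \eqref{ode} exactly when the residuals
\[
\cR_u(U):=f(U)-f_*(u_\pm),\qquad
\cR_v(U):=A_{21}(U)u'+A_{22}(U)v'-q(U)
\]
vanish. Fix $\theta>0$, and write $g=\cO(\eps^j)$ if
$|\D_x^kg|\le C_k\eps^{j+k}e^{-\theta\eps|x|}$ for all $k$.

\begin{defi}\label{approx}
An \emph{approximate profile of order $N\ge0$} is a family of smooth functions
$\hat U:\RR\to\cU$, indexed by $(u_-,u_+)\in\cS_+$, such that
\begin{equation}\label{approxbds}
\hat U-U_\pm=\cO(\eps)\ \text{ for }x\gtrless0,\qquad
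\cR_u(\hat U),\ \cR_v(\hat U)=\cO(\eps^{N+3}),
\end{equation}
and such that the phase condition $\lv\hat u(0)=\frac12\lv(u_-+u_+)$ holds.
\end{defi}

The phase condition is only a normalization. By \eqref{lax} and
\eqref{approxbds}, it can be achieved by a translation of size $O(1/\eps)$,
which preserves \eqref{approxbds}.

The basic Chapman--Enskog approximant $\bar U_{CE}$ is defined by
\begin{equation}\label{NS}
b_*(\bar u_{CE})\bar u_{CE}'=f_*(\bar u_{CE})-f_*(u_\pm),\qquad
\bar v_{CE}=(q_v^{-1}A_{21})(\bar u_{CE},0)\,\bar u_{CE}',
\end{equation}
where $b_*(u):=-(A_{12}q_v^{-1}A_{21})(u,0)$. It is further assumed in
\cite{MTZ} that $b_*$ has constant left kernel and that $\pi_*df_*\pi_*$ is
uniformly invertible on $\ker b_*$, where $\pi_*$ is the eigenprojector onto
$\ker b_*$. The classical theory of weak viscous shocks \cite{MP,P} then provides
a solution of \eqref{NS} with $\bar u_{CE}-u_\pm=\cO(\eps)$ for $x\gtrless0$,
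for some $\theta>0$. We need this fact only to give meaning to $\bar U_{CE}$;
the construction of the true profile does not use it.

Since $\bar v_{CE}=\cO(\eps^2)$, Taylor expansion in $v$ gives
$\cR_u(\bar U_{CE})=\cO(\eps^4)$ and $\cR_v(\bar U_{CE})=\cO(\eps^3)$.
So $\bar U^0_{CE}:=\bar U_{CE}$ is an approximate profile of order $0$.
The higher approximants $\bar U^N_{CE}$ of \cite{MTZ} are obtained by adding
correctors until $\cR_u=\cO(\eps^{N+4})$ and $\cR_v=\cO(\eps^{N+3})$.
We prove the theorem for \emph{every} approximate profile of order $N$, so the
choice of correctors is immaterial. For completeness, Appendix \ref{correctors}
constructs approximate profiles of all orders.

\section{The main theorem}\label{results}

Let $\|g\|_{H^2_\eps}:=\sum_{j=0}^2\eps^{1/2-j}\|\D_x^jg\|_{L^2}$, which is
equivalent to the $H^2$ norm in the variable $\eps x$.

\begin{theo}\label{main}
Let Assumptions \ref{SD}--\ref{GNL} hold and let $\cU_*$ be small enough.
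There are $\delta>0$ and $\eps_0\ge\eps_1\ge\dots>0$ such that each
$(u_-,u_+)\in\cS_+$ with $\eps\le\eps_0$ is a Lax shock, for which \eqref{ode}
has a $C^1$ solution $\bar U$ in $\cU$ with the following properties.

\emph{(a)} If $\eps\le\eps_k$, then $\bar U\in C^{k+1}$ and, for every $N$ and
every approximate profile $\bar U^N_{CE}$ of order $N$,
\begin{align}
|\D_x^k(\bar U-\bar U^N_{CE})|&\le C_{k,N}\,\eps^{k+N+2}e^{-\delta\eps|x|},
\label{bd1}\\
|\D_x^k(\bar u-u_\pm)|&\le C_k\,\eps^{k+1}e^{-\delta\eps|x|},\qquad x\gtrless0,
\label{bd2}\\
|\D_x^k(\bar v-v_*(\bar u))|&\le C_k\,\eps^{k+2}e^{-\delta\eps|x|}.
\label{bd3}
\end{align}

\emph{(b)} For any $M>0$ and $\eps$ small depending on $M$, every solution $U$
of \eqref{ode} with $\|U-\bar U\|_{H^2_\eps}\le M\eps$ is a translate of
$\bar U$. The same holds for the ball centered at $\bar U_{CE}$.
\end{theo}

In our variables $v_*\equiv0$. The constant $C_{k,N}$ depends on the constants
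in \eqref{approxbds}, while $\delta$ and $\eps_k$ do not depend on $N$.
Uniqueness is asserted in \cite{MTZ} in a ball of radius $c\eps$, with $c$ small,
for a norm involving five derivatives that dominates $\|\cdot\|_{H^2_\eps}$.
It is therefore contained in (b).

\section{Proof of the theorem}\label{outline}

We first state the normal form and the linear estimate, and deduce the theorem
from them. They are proved in Sections \ref{normal} and \ref{linear}.

\subsection{The perturbation equations}

Fix $(u_-,u_+)\in\cS_+$, and set
\[
m=f_*(u_\pm),\qquad \sigma=\tfrac12\lv(u_+-u_-),\qquad
w_c=(\lv u_c,0)\in\RR\times\cZ.
\]
By \eqref{lax}, $\sigma$ is comparable to $\eps$. For a constant $\kappa>0$ to be
chosen, we write
\begin{equation}\label{ansatz}
U(x)=\Psi\big(m,w_c+\sigma W(X)\big),\qquad X=\kappa\sigma x,\qquad
W=(Y,Z)\in\RR\times\cZ.
\end{equation}
Then $\cR_u(U)=0$ identically, the end states correspond to $W=(\pm1,0)$, and
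the phase condition reads $Y(0)=0$. Primes on functions of $X$ denote $d/dX$.

\begin{prop}\label{NF}
There are a number $\kappa$ with $c_1\eps\le\kappa\sigma\le c_2\eps$, a constant
matrix $B$ with $|B|\le C$ and $\Re B\ge c_0$, where $c_0,c_1,c_2>0$, and smooth
functions $a_0,a_1,F,G,H,J$ of $W$, such that every $C^1$ function
\eqref{ansatz} satisfies
\begin{equation}\label{nf}
\begin{pmatrix}Y'-1+Y^2+a_0Z+a_1Z'-\eps F\\ \eps GZ'+BZ-\eps H\end{pmatrix}
=\begin{pmatrix}\kappa^{-1}\sigma^{-2}&0\\ 0&\sigma^{-1}\end{pmatrix}
J\,\cR_v(U).
\end{equation}
The matrix $G$ is symmetric, $J$ is invertible, and $F,H$ vanish at $(\pm1,0)$.
On any given ball $|W|\le M$, these functions and $J^{-1}$ are defined for small
$\eps$, and each of their derivatives is bounded uniformly in $(u_-,u_+)$.
\end{prop}

Put $W=W_0+V$, with $W_0=(\tanh X,0)$ and $V=(\eta,Z)$.
The left side of \eqref{nf} becomes
\[
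\Phi(V):=\cL(V)V-\eps\cN(V),
\]
where $\cN(V):=(F,H)(W_0+V)$ and, for $\tilde V=(\tilde\eta,\tilde Z)$,
\begin{equation}\label{L}
\cL(\tilde V)V:=
\begin{pmatrix}\eta'+(2\tanh X+\tilde\eta)\eta+a_0Z+a_1Z'\\
\eps GZ'+BZ\end{pmatrix},
\end{equation}
with $a_0,a_1,G$ evaluated at $W_0+\tilde V$.
We must solve $\Phi(V)=0$ with $\eta(0)=0$.

\subsection{Function spaces}

For $0\le\nu\le1$, let $\omega=(\cosh X)^\nu$, and let $H^j_\nu$ be the space
with norm $\|V\|_j:=\|\omega V\|_{H^j(\RR)}$. For $j\ge1$ it is an algebra, and
$\|V\|_j$ controls $e^{\nu|X|}|\D_X^iV|$ for $i<j$.

Let $s\ge2$ and $\|V_1\|_s,\|V_2\|_s\le M$, and let $g$ be one of the functions
in Proposition \ref{NF}. By the chain rule and the embedding
$H^1\subset L^\infty$, the function $g(W_0+V_1)$ is bounded and its derivative
is bounded in $H^{s-1}$. By Leibniz' rule, multiplication by such a function is
bounded on $H^j_\nu$ for $0\le j\le s$. The mean value formula then gives
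\[
\|g(W_0+V_1)-g(W_0+V_2)\|_j\le C\|V_1-V_2\|_j.
\]
Also, $\cN(0)$ and its derivatives are $O(e^{-2|X|})$, because $F$ and $H$ vanish
at $(\pm1,0)$. Thus, for $1\le j\le s$ and with $C=C(s,M)$,
\begin{equation}\label{calc}
\begin{gathered}
\|\cN(V_1)\|_s\le C,\qquad \|\cN(V_1)-\cN(V_2)\|_j\le C\|V_1-V_2\|_j,\\
\|(\cL(V_1)-\cL(V_2))V\|_j\le C\|V_1-V_2\|_j\|V\|_{j+1}.
\end{gathered}
\end{equation}

\subsection{Picard iteration}

For $s\ge2$, $M>0$ and $0\le\nu\le1$, let
\[
\cB:=\{V\in H^s_\nu:\ \|V\|_s\le M,\ \eta(0)=0\}.
\]
In the next two propositions, $C$ and the required smallness of $\eps$ depend
only on $s$ and $M$.

\begin{prop}\label{inverse}
Let $\tilde V\in\cB$, $1\le j\le s$ and $g\in H^j_\nu$. For small $\eps$, the
problem $\cL(\tilde V)V=g$, $\eta(0)=0$ has exactly one solution
$V=:\cL(\tilde V)^{-1}g$ in $H^1_\nu$, and $\|V\|_j\le C\|g\|_j$.
\end{prop}

\begin{prop}\label{fixed}
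For small $\eps$, $\Phi$ has a unique zero $\bar V$ in $\cB$. It satisfies
$\|\bar V\|_s\le C\eps$, and
\begin{equation}\label{stab}
\|V-\bar V\|_{s-1}\le C\|\Phi(V)\|_{s-1}\qquad\text{for all }V\in\cB.
\end{equation}
\end{prop}

\begin{proof}
The zeros of $\Phi$ in $\cB$ are the fixed points of
$TV:=\eps\cL(V)^{-1}\cN(V)$. By Proposition \ref{inverse} and \eqref{calc},
$\|TV\|_s\le C\eps$, so $T$ maps $\cB$ into itself. Moreover,
\[
\cL(V_1)(TV_1-TV_2)
=\eps\big(\cN(V_1)-\cN(V_2)\big)-\big(\cL(V_1)-\cL(V_2)\big)TV_2 .
\]
The same two results with $j=s-1$ give
\[
\|TV_1-TV_2\|_{s-1}\le C\big(\eps+\|TV_2\|_s\big)\|V_1-V_2\|_{s-1}
\le\tfrac12\|V_1-V_2\|_{s-1}.
\]
By weak compactness of balls in $H^s_\nu$, the set $\cB$ is complete for
$\|\cdot\|_{s-1}$. Hence $T$ has a unique fixed point $\bar V$, and
$\|V-\bar V\|_{s-1}\le2\|V-TV\|_{s-1}$ on $\cB$.
Since $\cL(V)(V-TV)=\Phi(V)$, this yields \eqref{stab}.
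\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Existence and decay)]
Let $\bar V$ be the zero obtained with $s=2$, $M=1$, $\nu=0$.
The zero obtained with any other parameters is $O(\eps)$ in $H^2$, so it equals
$\bar V$ once $\eps$ is small. Define $\bar U$ by \eqref{ansatz} with
$W=W_0+\bar V$. By \eqref{nf}, it is a $C^1$ solution of \eqref{ode}.
The Lax property is \eqref{lax}.

Fix $\nu=\min\{1,\theta/(2c_2)\}$ and $\delta=c_1\nu$, so that
\begin{equation}\label{rates}
\delta\eps|x|\le\nu|X|\le\tfrac12\theta\eps|x|.
\end{equation}
Choose $\eps_k$ so that $\|\bar V\|_{k+2}\le1$ for $\eps\le\eps_k$.
Returning to the variable $x$, we find
\begin{equation}\label{decay}
|\D_x^j(\bar U-U_\pm)|\le C\eps^{j+1}e^{-\delta\eps|x|},
\qquad x\gtrless0,\quad j\le k+1,
\end{equation}
which contains \eqref{bd2}. Next, $q(U)=\tilde q(U)v$, where
$\tilde q=\int_0^1q_v(u,tv)\,dt$ is invertible near $U_0$. Hence
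$\bar v=\tilde q^{-1}(A_{21}\bar u'+A_{22}\bar v')$, and \eqref{bd3} follows from
\eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Error bounds)]
Keep $\nu$ and $\delta$ as above. Let $\hat U$ be an approximate profile of order
$N$, and put $\hat w=(\lv\hat u,\Pi\hat v)$. Then
$\hat U=\Psi(m+\cR_u(\hat U),\hat w)$, so $\check U:=\Psi(m,\hat w)$ satisfies
\[
\check U-\hat U=\cO(\eps^{N+3}),\qquad \cR_v(\check U)=\cO(\eps^{N+3}).
\]
The function $\check U$ has the form \eqref{ansatz}, say with $W=W_0+\hat V$.
By \eqref{approxbds}, \eqref{rates} and the phase condition, $\hat V\in\cB$ for
$s=k+2$ and some $M$ independent of $\eps$. By \eqref{nf},
$\|\Phi(\hat V)\|_{k+1}\le C\eps^{N+1}$. So \eqref{stab} gives
$\|\hat V-\bar V\|_{k+1}\le C\eps^{N+1}$, and therefore
\[
|\D_x^k(\check U-\bar U)|\le C\eps^{k+N+2}e^{-\delta\eps|x|}.
\]
This proves \eqref{bd1} for $\eps$ below some threshold $\eps_*>0$ depending on
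$k$ and on the family $\hat U$. For $\eps_*\le\eps\le\eps_k$, \eqref{bd1} follows
from \eqref{approxbds} and \eqref{decay} on enlarging $C_{k,N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Uniqueness)]
Let $U$ be a solution with $\|U-\bar U\|_{H^2_\eps}\le M\eps$. It stays within
$O(\eps)$ of $U_\pm$ and tends to $U_\pm$ at $\pm\infty$. So $f(U)\equiv m$, and
$U$ has the form \eqref{ansatz}. Since $(\lv u,\Pi v)$ is linear in $U$, we have
$\|V\|_{H^2}\le C(M)$.

If $Y=\tanh X+\eta$ has no zero in $[-L,L]$, then $|\eta|\ge|\tanh X|$ on one
half of that interval, which bounds $L$ in terms of $M$. Hence $Y$ vanishes at a
point $X_0$ with $|X_0|\le C(M)$. After translating $W$ by $X_0$, we obtain a
zero of $\Phi$ in the set $\cB$ with $s=2$, $\nu=0$ and a radius depending only
on $M$. By Proposition \ref{fixed}, it is $\bar V$.

The last assertion follows because
$\|\bar U-\bar U_{CE}\|_{H^2_\eps}\le C\eps^2$, by \eqref{bd1}.
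\end{proof}

\section{The normal form}\label{normal}

This section proves Proposition \ref{NF}.

\subsection{Elimination}

Write $w=(y,z)$ and consider a curve $U=\Psi(m,w(x))$ with $m$ constant.
Put $\rho=\cR_v(U)$, so that $AU'-Q=(0,\rho)$. With $A_2:=(A_{21},A_{22})$,
define the following functions of $(m,w)$:
\[
b=\beta A_2\Psi_y,\qquad a=b^{-1}\beta A_2\Psi_z,\qquad
p=b^{-1}\beta q,\qquad E=\Psi_z-\Psi_ya.
\]
They are smooth near the base point, where $b=\beta A_{21}\rv>0$ by
Lemma \ref{algebra}. Applying $b^{-1}\beta$ to $\rho=A_2U'-q$ gives
\begin{equation}\label{yeq}
y'+az'-p=b^{-1}\beta\rho .
\end{equation}
We use this to eliminate $y'$:
\[
U'=Ez'+\Psi_y(y'+az')=Ez'+\Psi_y(p+b^{-1}\beta\rho).
\]
Insert this in $AU'-Q=(0,\rho)$ and multiply by $E^TS$. The result is
\begin{equation}\label{zeq}
\Gamma z'-h=E^TS\big((0,\rho)-A\Psi_y\,b^{-1}\beta\rho\big),
\end{equation}
where
\[
\Gamma:=E^TSAE,\qquad h:=E^TS(Q-pA\Psi_y).
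\]
The matrix $\Gamma$ is symmetric. The functions $p$ and $h$ vanish at every
equilibrium. The right sides of \eqref{yeq} and \eqref{zeq} together have the
form $J(m,w)\rho$, with $J:\RR^r\to\RR\times\cZ$ linear.

\begin{lem}\label{base}
At the base point, $\D_wp=0$, $p_{yy}<0$, $\Re h_z<0$, and $J$ is invertible.
\end{lem}

\begin{proof}
On the level set $f=f(U_0)$, the function $\beta q$ coincides with
\[
P(U):=\beta q(U)+\lv\big(f(U)-f(U_0)\big).
\]
By the choice of $\beta$, $dP(U_0)=(\lv A_{11},\beta q_v+\lv A_{12})=0$.
Also $P(u,0)=\lv(f_*(u)-f_*(u_0))$ and $\Psi_y=(\rv,0)$. Hence $\D_wp=0$ and
$p_{yy}=b^{-1}\lv\,d^2f_*(\rv,\rv)<0$.

By Lemma \ref{algebra}(iii), both $\Psi_z\zeta$ and $E\zeta$ have $v$-component
$\zeta$. Since $Q$, $p$ and $\D_wp$ vanish at the base point,
\[
\zeta\cdot h_z\zeta=E\zeta\cdot S\,dQ\,\Psi_z\zeta=\zeta\cdot S_{22}q_v\zeta<0,
\qquad 0\ne\zeta\in\cZ.
\]
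Finally, suppose $J\rho=0$. Then $\beta\rho=0$, which means that
$\zeta:=q_v^{-1}\rho$ lies in $\cZ$. Also $E^TS(0,\rho)=0$, so
$0=E\zeta\cdot S(0,\rho)=\zeta\cdot S_{22}q_v\zeta$. Thus $\zeta=0$ and $\rho=0$.
\end{proof}

\subsection{Rescaling}

Now take $m$, $\sigma$, $w_c$ as in Section \ref{outline}, and evaluate
$B:=-h_z$ and $\gamma:=p_zB^{-1}$ at $(m,w_c)$. If $\cU_*$ is small,
Lemma \ref{base} shows that $\Re B\ge c_0>0$ and that $\gamma$ is small.
Add $\gamma$ times \eqref{zeq} to \eqref{yeq}. This replaces $a$ by
$a+\gamma\Gamma$, $p$ by $p+\gamma h$, and $J$ by another invertible matrix; we
keep the same names. After this step,
\[
p_z(w_c)=0,\qquad \kappa:=-\tfrac12p_{yy}(w_c)\in[C^{-1},C],
\]
where we omit the argument $m$.

Both $p$ and $h$ vanish at the equilibria $w_c\pm(\sigma,0)$.
Adding and subtracting their Taylor expansions at these two points, we get
\[
p(w_c)=\kappa\sigma^2+O(\sigma^3),\qquad
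p_y(w_c),\ h(w_c),\ h_y(w_c)=O(\sigma^2).
\]
Taylor's formula with integral remainder therefore gives
\begin{align*}
p(w_c+\sigma W)&=\kappa\sigma^2\big(1-Y^2-a_0(W)Z+\eps F(Y)\big),\\
h(w_c+\sigma W)&=\sigma\big(-BZ+\eps H(W)\big),
\end{align*}
where
\[
a_0(W):=-\frac1{\kappa\sigma}\int_0^1p_z\big(w_c+\sigma(Y,tZ)\big)\,dt .
\]
The functions $a_0$, $F$, $H$ and each of their derivatives are uniformly bounded
on bounded sets; for $a_0$ this uses $p_z(w_c)=0$. Setting $W=(\pm1,0)$ shows
that $F$ and $H$ vanish there.

Since $dw/dx=\kappa\sigma^2W'$, dividing \eqref{yeq} by $\kappa\sigma^2$ and
\eqref{zeq} by $\sigma$ gives \eqref{nf}, with $a_1=a$ and
$G=(\kappa\sigma/\eps)\Gamma$. This proves Proposition \ref{NF}. \qed

\section{The linear problem}\label{linear}

This section proves Proposition \ref{inverse}. Write $g=(g_1,g_2)$.
We solve the two equations of \eqref{L} in turn.

\subsection{The symmetric equation}

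For $\zeta=\omega Z$, the second equation reads
\[
K\zeta:=B\zeta+\eps G\big(\zeta'-\nu(\tanh X)\zeta\big)=\omega g_2 .
\]
Here $G$ is symmetric and bounded, and $G'$ is bounded in $H^{s-1}$.
Let $0\le i\le j\le s$ and $\zeta\in H^{j+1}$. Integration by parts in $L^2$ gives
\[
\big(\D^i(G\zeta'),\D^i\zeta\big)
=-\tfrac12\big(G'\D^i\zeta,\D^i\zeta\big)
+\sum_{l=1}^i\binom il\big(\D^lG\,\D^{i+1-l}\zeta,\D^i\zeta\big).
\]
Each term on the right is at most $C\|\zeta\|_{H^j}^2$ in modulus: we estimate
$G'$ in $L^\infty$, and for $l\ge2$ we estimate $\D^lG$ in $L^2$ and
$\D^{i+1-l}\zeta$ in $L^\infty$. Hence, for small $\eps$,
\begin{equation}\label{coercive}
(K\zeta,\zeta)_{H^j}\ge(c_0-C\eps)\|\zeta\|^2_{H^j}
\ge\tfrac12c_0\|\zeta\|^2_{H^j}.
\end{equation}
The case $j=0$ gives uniqueness in $H^1$.

For existence, let $j\ge1$, and consider the closed subspace of $H^j$ of
functions whose Fourier transform is supported in $[-R,R]$. On it the form
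$(K\zeta,\phi)_{H^j}$ is bounded, and it is coercive by \eqref{coercive}.
The Lax--Milgram lemma gives an element $\zeta_R$ of this subspace, with
$\|\zeta_R\|_{H^j}\le2c_0^{-1}\|g_2\|_j$, such that the Fourier transform of
$K\zeta_R-\omega g_2$ vanishes on $[-R,R]$. Any weak limit point $\zeta$ in $H^j$
as $R\to\infty$ solves $K\zeta=\omega g_2$. Thus $\|Z\|_j\le C\|g_2\|_j$.

\subsection{The scalar equation}

It remains to solve
\begin{equation}\label{scalar}
\eta'+(2\tanh X+\tilde\eta)\eta=g_0:=g_1-a_0Z-a_1Z',\qquad\eta(0)=0,
\end{equation}
where $\|g_0\|_{j-1}\le C\|g\|_j$ by the previous step.
The unique solution is given by
\[
(\omega\eta)(X)=\int_0^X\Big(\frac{\cosh t}{\cosh X}\Big)^{2-\nu}
\exp\Big(-\int_t^X\tilde\eta\Big)(\omega g_0)(t)\,dt .
\]
For $t$ between $0$ and $X$ we have
$\cosh t/\cosh X\le\min\{1,2e^{-|X-t|}\}$. Also $2-\nu\ge1$ and
$\|\tilde\eta\|_{L^2}\le M$. The kernel is therefore at most
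$2\exp(-|X-t|+M|X-t|^{1/2})$, an integrable function of $X-t$.
Young's inequality gives $\|\eta\|_0\le C\|g_0\|_0$. By \eqref{scalar},
$\|\eta\|_{i+1}\le C(\|g_0\|_i+\|\eta\|_i)$ for $0\le i<j$, and so
$\|\eta\|_j\le C\|g\|_j$.
This proves Proposition \ref{inverse} and completes the proof of
Theorem \ref{main}. \qed

\appendix

\section{Approximants of all orders}\label{correctors}

The Chapman--Enskog procedure treats derivatives of the damped variables as
known error terms. In the normal form, this means replacing $\cL(0)$ by the
operator $\cL_0$ in which the term $\eps GZ'$ is omitted. Its inverse consists of
$B^{-1}$ and the quadrature of Section \ref{linear}, and is bounded on every
$H^s_1$, $s\ge1$. Take $\nu=1$ and define
\[
V^0=0,\qquad V^{i+1}=V^i-\cL_0^{-1}\Phi(V^i).
\]
With $D=V^{i+1}-V^i$, we have
\[
\Phi(V^{i+1})=\big(\cL(V^{i+1})-\cL_0\big)D
+\big(\cL(V^{i+1})-\cL(V^i)\big)V^i
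-\eps\big(\cN(V^{i+1})-\cN(V^i)\big).
\]
If $V^i$ and $V^{i+1}$ are $O(\eps)$ in $H^{s+1}_1$, then \eqref{calc} gives
\[
\|\Phi(V^{i+1})\|_s\le C\eps\|D\|_{s+1}\le C\eps\|\Phi(V^i)\|_{s+1}.
\]
Since $\Phi(0)=-\eps\cN(0)$, induction on $i$ shows that
$\|V^i\|_s\le C_{i,s}\eps$ and $\|\Phi(V^i)\|_s\le C_{i,s}\eps^{i+1}$ for all
$s$. Smallness of $\eps$, depending on $i$, is needed only to keep the iterates
in $|V|\le1$, where the coefficients are defined.

By \eqref{nf}, the function \eqref{ansatz} with $W=W_0+V^{N+1}$ has $\cR_u=0$ and
$\cR_v=\cO(\eps^{N+3})$, provided $\theta\le c_1$, as we may assume.
It is thus an approximate profile of order $N$. For the remaining amplitudes,
which are bounded below, one may take $W=W_0$.

\begin{rem}
The way correctors are normalized does not affect \eqref{bd1}. Suppose that
$\hat U^N$, $N\ge0$, satisfy \eqref{approxbds} and
$\hat U^{N+1}-\hat U^N=\cO(\eps^{N+2})$, but not the phase condition.
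Theorem \ref{main} gives for each $j$ a translate $\bar U_j$ of $\bar U$ adapted
to $\hat U^j$. For $k,N<j$ and $\eps\le\eps_j$, it follows that
\[
|\D_x^k(\bar U_j-\hat U^{N+1})|\le C_j\eps^{k+N+3}e^{-\delta\eps|x|}.
\]
Let $j=j(\eps)\to\infty$ so slowly that $\eps\le\eps_j$ and $C_j\eps\le1$.
The single translate $\bar U_{j(\eps)}$ then satisfies \eqref{bd1} for all $N$.
\end{rem}

\section{Profiles of finite regularity}\label{example}

We show that $\eps_k$ cannot be chosen independent of $k$. The mechanism is the
limited regularity of solutions of symmetric positive systems pointed out by
Moser \cite{M}. Radiative shock profiles behave similarly \cite{LMS}.

Take $n=1$, $r=2$ and
\[
f=\tfrac12u^2+v_1,\qquad
A=\begin{pmatrix}u&1&0\\ 1&0&0\\ 0&0&u\end{pmatrix},\qquad
q=\begin{pmatrix}-v_1\\ -v_2+v_1^2\end{pmatrix}.
\]
Assumptions \ref{SD}--\ref{GNL} hold with $S=I$, $u_0=0$ and $\rv=-1$.
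Since $b_*=1$, so does the additional assumption recalled in Section \ref{CE}.

Any profile joining $u_-=\sigma$ to $u_+=-\sigma$ satisfies
$u'=-v_1=\frac12(u^2-\sigma^2)$. After a translation,
$u=-\sigma\tanh(\sigma x/2)$. In the variable $\xi=\sinh(\sigma x/2)$, the last
equation $uv_2'+v_2=v_1^2$ becomes
\[
v_2-\frac{\sigma^2}2\,\xi\,\frac{dv_2}{d\xi}=\frac{\sigma^4}{4(1+\xi^2)^2}.
\]
Let $\sigma=j^{-1/2}$ for an integer $j\ge1$, and suppose that $v_2\in C^{2j}$.
In the Taylor expansion at $\xi=0$, the coefficient of $\xi^{2j}$ on the left
carries the factor $1-\sigma^2j=0$. On the right it equals
$\frac14\sigma^4(-1)^j(j+1)\ne0$. Hence the shock of amplitude $\eps=2j^{-1/2}$
has no profile of class $C^{2j}$.

\end{document}
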